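\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\U}{\mathcal U}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}
\title{A short proof of the $C^1$ stable manifold theorem without domination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the stable manifold theorem of Cao, Mi and Zou for $C^1$ diffeomorphisms with a continuous invariant splitting that need not be dominated. It includes the sub-exponential bounds and the description of the global manifold by a rate of convergence. The local manifold is the set of points reached by short paths tangent to the contracting bundle. One estimate, about a single iterate, shows that this set is a graph and that it captures every orbit converging fast enough. Shadowing, horseshoes and the approximation of Lyapunov exponents then follow by classical arguments.
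\end{abstract}
\tableofcontents

\section{Introduction}

Pesin \cite{Pe} attached stable manifolds to the negative Lyapunov exponents of a $C^{1+\alpha}$ diffeomorphism. His theorem fails in class $C^1$, by examples of Pugh \cite{Pu} and Bonatti--Crovisier--Shinohara \cite{BCS}. It holds again when the splitting is dominated, by work of Abdenur--Bonatti--Crovisier \cite{ABC} and Avila--Bochi \cite{AB}.

Cao, Mi and Zou found that domination can be replaced by continuity of an invariant splitting $E\oplus F$. Building on Mi--Cao--Yang \cite{MCY}, they proved the existence of stable manifolds in \cite{CMZ1}. In \cite{CMZ2} they proved the full theorem, with sub-exponential bounds and a dynamical description of the global manifold. Later work in this setting concerns the entropy formula \cite{BLT} and the mass of the points with long invariant manifolds \cite{Ar} (we know these two papers only from their abstracts).

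The proof in \cite{CMZ2} passes to an ergodic component of a power of the map. Pliss-type lemmas supply times at which domination holds on average, and these define the \emph{resonance blocks}. Discs are iterated inside cone fields between such times, and the stable manifold is a limit of these discs. A second family of discs is needed to identify the global manifold. This suggests the question:
\begin{center}
\emph{Can the stable manifold be read off from the bundle $F$, without iterating any disc?}
\end{center}
We show that it can, and obtain the following.
\begin{itemize}
\item[\bf (I)] The main theorem of \cite{CMZ2} at full strength (Theorem~\ref{A}). The whole proof is in Sections~\ref{sec:paths} and~\ref{sec:stable}. Beyond the definition of the exponents, it uses only Peano's existence theorem and Birkhoff's ergodic theorem.
\item[\bf (II)] As an application, the shadowing and closing lemma of \cite{CMZ2} (Theorem~\ref{B}).
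\item[\bf (III)] As further applications, the results of \cite{CMZ2} on horseshoes and Lyapunov exponents (Theorems~\ref{C} and~\ref{D}).
\end{itemize}

The mechanism is as follows. Suppose that two short paths tangent to $F$ start at $x$ and end at points differing by a vector of $E(x)$. Apply the map once. The new endpoints differ by a vector that is almost in $E$, and we remove the error by \emph{sliding} one of them along $F$. The slide is negligible compared with the gap between the endpoints, hence also compared with the lengths of the paths. On repeating this, the lengths change at most at the rate of $F$, and the gap changes at least at the rate of $E$. The gap is bounded by a multiple of the lengths, so it must have been zero. The two rates are compared only once, as time tends to infinity, and therefore no form of domination is needed at intermediate times.

Several ingredients have precedents. Comparing the length of an iterated tangent path with the transverse gap between its endpoints is a known approach to integrability in partially hyperbolic dynamics; see Brin \cite{Br} and Burns--Wilkinson \cite{BW}. Holland--Luzzatto \cite{HL} and Luzzatto--T\"ureli--War \cite{LTW} obtain stable manifolds by integrating approximations of the stable bundle, for $C^2$ maps. Our length function is a variant of the usual adapted metrics (compare \cite{Go}), and our function $T$ is of a kind standard in Pesin theory (compare \cite[\S8]{ABC}). The step we add is the sliding lemma, which needs neither a transverse foliation nor any regularity of $F$ beyond continuity. Sections~\ref{sec:shadow} and~\ref{sec:horse} adapt arguments of Bowen \cite{Bo} and Katok \cite{Ka,KM}, and we claim no new idea there.

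\section{Statement of the results}

Let $f$ be a $C^1$ diffeomorphism of a closed Riemannian manifold $M$, and let $\mu$ be an ergodic invariant probability measure. Throughout, $\U$ is an open neighborhood of $\supp\mu$, and $T_\U M=E\oplus F$ is a continuous splitting. It is \emph{invariant}: $Df$ maps $E(x)$ onto $E(fx)$ and $F(x)$ onto $F(fx)$ whenever $x,fx\in\U$. For a continuous invariant subbundle $G$, the limits
\[
\chi_G^+=\lim_{n\to\infty}\tfrac1n\log\|Df^n|_{G(x)}\|,\qquad
\chi_G^-=\lim_{n\to\infty}\tfrac1n\log \mathbf m(Df^n|_{G(x)})
\]
exist and are constant almost everywhere. Here $\mathbf m(L)=\|L^{-1}\|^{-1}$. If $E$ or $F$ is zero, the conditions and terms that refer to it are omitted.

\subsection{Stable manifolds}

\begin{theoremalph}[{\cite[Theorem A]{CMZ2}}]\label{A}
Assume $\chi_F^+<\min\{0,\chi_E^-\}$, and let $0<\varepsilon<\min\{0,\chi_E^-\}-\chi_F^+$. There are positive Borel functions $\delta$ and $A$, and sets $W^F_\loc(x)$, such that the following hold for $\mu$-almost every $x$.
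\begin{enumerate}[(1)]
\item $W^F_\loc(x)$ is an embedded $C^1$ disc tangent to $F$, with center $x$ and radius at least $\delta(x)$.
\item $d(f^ny,f^nz)\le A(x)e^{(\chi_F^++\varepsilon)n}d(y,z)$ for $y,z\in W^F_\loc(x)$ and $n\ge0$.
\item $\frac1n\log\delta(f^nx)\to0$ and $\frac1n\log A(f^nx)\to0$ as $n\to\pm\infty$.
\item $W^F(x)=\bigcup_{n\ge0}f^{-n}W^F_\loc(f^nx)$ is an injectively immersed $C^1$ submanifold tangent to $F$, and
\[
W^F(x)=\Big\{y\in M:\ \limsup_{n\to+\infty}\tfrac1n\log d(f^nx,f^ny)\le\chi_F^+\Big\}.
\]
\end{enumerate}
\end{theoremalph}

The global manifold may leave $\U$, so tangency in (4) means that $T_yW^F(x)=Df^{-n}F(f^ny)$ for all large $n$. This space is $F(y)$ whenever the forward orbit of $y$ stays in $\U$. Unstable manifolds are obtained by passing to $f^{-1}$.

\subsection{Shadowing and horseshoes}

A \emph{$\beta$-pseudo-orbit in $Q$} is a sequence $\{(x_k,n_k)\}_{k\in\ZZ}$ with $x_k,f^{n_k}x_k\in Q$ and $d(f^{n_k}x_k,x_{k+1})<\beta$. Put $s_0=0$ and $s_{k+1}=s_k+n_k$. A point $z$ \emph{$(\alpha,\lambda)$-shadows} the pseudo-orbit if
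\[
d(f^{s_k+j}z,f^jx_k)\le\alpha e^{-\lambda\min\{j,n_k-j\}}\qquad(k\in\ZZ,\ 0\le j\le n_k).
\]

\begin{theoremalph}\label{B}
Assume $\chi_F^+<0<\chi_E^-$, and let $0<\lambda<\min\{\chi_E^-,-\chi_F^+\}$. There are increasing compact sets $Q_t$, $t\ge1$, whose union has full measure, and positive constants $\widehat\beta,\widehat C,\widehat N$ depending on $t$, with the following property. If $0<\beta<\widehat\beta$, then each $\beta$-pseudo-orbit in $Q_t$ with all $n_k\ge\widehat N$ is $(\widehat C\beta,\lambda)$-shadowed by exactly one point. For a periodic pseudo-orbit, this point is periodic and hyperbolic.
\end{theoremalph}

A \emph{horseshoe} is a disjoint union $K_0\cup fK_0\cup\dots\cup f^{m-1}K_0$, where $K_0=f^mK_0$ is compact and $f^m|_{K_0}$ is conjugate to a full shift on at least two symbols. Fix a dense sequence $(g_j)$ in the unit sphere of $C(M)$, and put $D(\nu,\nu')=\sum_j2^{-j}|\int g_j\,d\nu-\int g_j\,d\nu'|$. We call a compact invariant set $K$ \emph{$\varepsilon$-close to $\mu$} if its Hausdorff distance to $\supp\mu$ is less than $\varepsilon$ and $D(\mu,\nu)<\varepsilon$ for every invariant probability $\nu$ on $K$.

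\begin{theoremalph}\label{C}
Assume $\chi_F^+<0<\chi_E^-$, and let $\varepsilon>0$. Some hyperbolic periodic orbit is $\varepsilon$-close to $\mu$. If $h_\mu(f)>0$, there is also a hyperbolic horseshoe $K$ that is $\varepsilon$-close to $\mu$ and satisfies $|h_{\rm top}(f|_K)-h_\mu(f)|<\varepsilon$.
\end{theoremalph}

Counting periodic points in these horseshoes gives $\limsup_n\frac1n\log\#\mathrm{Fix}(f^n)\ge h_\mu(f)$.

\subsection{Lyapunov exponents}

\begin{theoremalph}\label{D}
Let $G$ be a continuous invariant subbundle over $\U$, and let $\varepsilon>0$. There is $\varepsilon'>0$ such that, if $K$ is $\varepsilon'$-close to $\mu$, then for all large $m$
\[
e^{(\chi_G^--\varepsilon)m}\|u\|\le\|Df^mu\|\le e^{(\chi_G^++\varepsilon)m}\|u\|\qquad(x\in K,\ u\in G(x)).
\]
\end{theoremalph}

Theorems~\ref{C} and~\ref{D} with $G=E$ and $G=F$ give \cite[Theorem C]{CMZ2}. Suppose next that $\mu$ is hyperbolic and its Oseledets bundles extend continuously and invariantly to $\U$. Let $E$ and $F$ be the sums of those with positive and negative exponents, and let $G$ be each Oseledets bundle in turn. This gives \cite[Theorems D and E]{CMZ2}.

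\section{Paths tangent to $F$}\label{sec:paths}

This section sets up the sliding lemma. Fix a compact set $\Lambda\supset\supp\mu$ such that $\Lambda'=f^{-1}\Lambda\cup\Lambda\cup f\Lambda$ lies in $\U$. For a function $a$ and $n\ge0$, we write $S_na=\sum_{i=0}^{n-1}a\circ f^i$, $S_{-n}a=-S_na\circ f^{-n}$ and $\bar a=\int a\,d\mu$.

\subsection{An adapted length}

For $N\ge1$ and $v\in TM$, let
\[
|v|=c_N\prod_{i=0}^{N-1}\|Df^iv\|^{1/N}.
\]
This function is continuous and homogeneous of degree one. It need not be a norm, and we never use a triangle inequality for it. For suitable constants $c_N$ and $C\ge1$, and all $v\ne0$,
\begin{equation}\label{gauge}
\|v\|\le|v|\le C\|v\|,\qquad
\frac{|Df\,v|}{|v|}=\Big(\frac{\|Df^Nv\|}{\|v\|}\Big)^{1/N}.
\end{equation}
The continuous functions $\varphi_N=\frac1N\log\|Df^N|_F\|$ and $\psi_N=\frac1N\log\mathbf m(Df^N|_E)$ are bounded uniformly in $N$. They converge almost everywhere to $\chi_F^+$ and $\chi_E^-$.

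Fix $N$ and continuous functions $a>\varphi_N$ and $b<\psi_N$. By \eqref{gauge},
\begin{equation}\label{rates}
|Df\,v|<e^{a(x)}|v|,\qquad |Df\,w|>e^{b(x)}|w|
\end{equation}
for $x\in\Lambda$ and nonzero $v\in F(x)$, $w\in E(x)$. We assume no pointwise inequality between $a$ and $b$.

An \emph{$F$-path} is a piecewise $C^1$ path $\gamma$ in $\U$ that is tangent to $F$. Its length is $\len\gamma=\int|\dot\gamma|$. Define
\[
P(x,s)=\{\text{endpoints of $F$-paths that start at $x$ and have length less than $s$}\}\subset B(x,s).
\]

\subsection{Lifting segments}

For $x\in\Lambda'$ we use the chart $\exp_x^{-1}y=p_x(y)+q_x(y)\in F(x)\oplus E(x)$. By continuity and compactness, we can choose $r_0>0$ and enlarge $C$ so that, for all $x\in\Lambda'$, the following hold on $B(x,r_0)\subset\U$:
\begin{itemize}
\item the chart is defined, and $p_x$ and $q_x$ are $C$-Lipschitz;
\item in the chart, $F(y)$ is the graph of a linear map $L_x(y):F(x)\to E(x)$ that is continuous in $y$ and has norm at most $1$;
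\item $|v|\le C\|Dp_x(v)\|$ for $v\in F(y)$.
\end{itemize}
A \emph{lift of $u\in F(x)$ at $y$} is an $F$-path $\gamma:[0,1]\to B(x,r_0)$ with $\gamma(0)=y$ and $p_x\gamma(t)=p_x(y)+tu$. Equivalently, $q_x\gamma$ solves the equation $\frac{d}{dt}q_x\gamma=L_x(\gamma)u$, whose right side is continuous. Every lift satisfies
\begin{equation}\label{lift}
\len\gamma\le C\|u\|.
\end{equation}
By Peano's theorem, a lift exists whenever $d(x,y)<r_0/2$ and $C\|u\|<r_0/2$, since the same bound keeps a solution in a compact part of the ball. We do not assume that lifts are unique.

\subsection{The sliding lemma}

\begin{lemma}\label{slide}
There is $r\in(0,r_0/2)$ such that the following hold for $x\in\Lambda$ and $0<s\le r$.
\begin{enumerate}[(1)]
\item If $\gamma$ is an $F$-path in $B(x,r)$, then $f\gamma$ is an $F$-path and $\len f\gamma\le e^{a(x)}\len\gamma$. In particular $fP(x,s)\subset P(fx,e^{a(x)}s)$.
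\item If $y\in B(x,s)$, $z\in P(x,s)$ and $p_x(y)=p_x(z)$, then there is $z'\in P(fx,e^{a(x)}s)$ with
\[
p_{fx}(fy)=p_{fx}(z'),\qquad |q_{fx}(fy)-q_{fx}(z')|\ge e^{b(x)}|q_x(y)-q_x(z)|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take $r$ so small that $fB(x,r)\subset B(fx,r_0/2)$ for all $x\in\Lambda$. Then $f\gamma$ is an $F$-path, by invariance of $F$. By \eqref{rates} and compactness, there is $c>0$ such that, for all small $r$,
\begin{equation}\label{margin}
\len f\gamma\le e^{a(x)-c}\len\gamma .
\end{equation}
This proves (1).

For (2), let $w=q_x(y)-q_x(z)\in E(x)$, so that $\|w\|\le2Cs$. Below, $o(\cdot)$ refers to $r\to0$ and is uniform in $x,s,y,z$. Since $f$ is $C^1$, in the chart at $fx$ we have
\[
fy-fz=Df_xw+o(\|w\|).
\]
As $Df_xw\in E(fx)$, the vector $u=p_{fx}(fy)-p_{fx}(fz)$ is $o(\|w\|)$. Let $z'$ be the endpoint of a lift of $u$ at $fz$. Then $p_{fx}(z')=p_{fx}(fy)$, and by \eqref{lift} the lift has length $o(\|w\|)$, hence $o(s)$. By \eqref{margin}, $z'$ is reached from $fx$ by an $F$-path of length less than $e^{a(x)-c}s+o(s)$. For small $r$ this is at most $e^{a(x)}s$. Finally,
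\[
q_{fx}(fy)-q_{fx}(z')=Df_xw+o(\|w\|).
\]
The function $|\cdot|$ is homogeneous and uniformly continuous on compact sets. So the strict inequality in \eqref{rates} gives the required lower bound for small $r$.
\end{proof}

\section{Construction of the stable manifolds}\label{sec:stable}

We first treat a single orbit, with no reference to the measure. We then check that almost every orbit qualifies.

\subsection{Local manifolds at regular points}

Fix $\kappa<0$. For $x$ whose forward orbit lies in $\Lambda$, let
\[
T(x)=\sup_{n\ge0}e^{S_na(x)-\kappa n}\ge1,\qquad \rho(x)=\frac r{T(x)},\qquad \delta(x)=\frac{\rho(x)}{2C^2}.
\]

\begin{definition}
Such a point $x$ is \emph{regular} if $T(x)<\infty$ and $S_n(b-a)(x)\to+\infty$ as $n\to+\infty$. In that case we put $P(x)=P(x,\rho(x))$.
\end{definition}

We have $T(x)\ge e^{a(x)-\kappa}T(fx)$. So if $x$ is regular, then $fx$ is regular and $e^{a(x)}\rho(x)\le\rho(fx)$. Put $s_n=e^{S_na(x)}\rho(x)$, so that $s_n\le re^{\kappa n}\le r$. Lemma~\ref{slide}(1) gives
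\begin{equation}\label{nest}
fP(x)\subset P(fx),\qquad f^nP(x)\subset P(f^nx,s_n)\subset B(f^nx,re^{\kappa n}).
\end{equation}

\begin{theorem}\label{local}
Let $x$ be regular.
\begin{enumerate}[(1)]
\item In the chart at $x$, the set $P(x)$ is the graph of a $C^1$ map $h$ with $h(0)=0$ and $\|Dh\|\le1$. The domain of $h$ is open in $F(x)$ and contains $\{\|u\|<\rho(x)/C\}$. The graph is tangent to $F$.
\item The part $W^F_\loc(x)$ of the graph over $\{\|u\|\le C\delta(x)\}$ is a disc of radius at least $\delta(x)$, and
\[
d(f^ny,f^nz)\le C^2T(x)e^{\kappa n}d(y,z)\qquad(y,z\in W^F_\loc(x),\ n\ge0).
\]
\item Let $y\in M$ and $d_n=d(f^nx,f^ny)$. If $d_n\le\delta(f^nx)$ for all $n\ge0$ and $e^{-S_nb(x)}d_n\to0$, then $y\in W^F_\loc(x)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We write $p_n,q_n$ for the coordinates at $f^nx$.

(1) Let $y,z_0\in P(x)$ with $p_0(y)=p_0(z_0)$. By \eqref{nest}, we can apply Lemma~\ref{slide}(2) repeatedly with $s=s_n$. This gives $z_n\in P(f^nx,s_n)$ with $p_n(z_n)=p_n(f^ny)$ and
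\begin{equation}\label{gap}
e^{S_nb(x)}|q_0(y)-q_0(z_0)|\le|q_n(f^ny)-q_n(z_n)|.
\end{equation}
The right side is at most $2C^2s_n\le2C^2re^{S_na(x)}$. Since $S_n(b-a)(x)\to\infty$, we get $y=z_0$. Thus $P(x)$ is the graph of a map $h$. Lifts at $x$ show that its domain contains the stated ball.

A point $y\in P(x)$ is reached by a path of length strictly less than $\rho(x)$. So for small $u$, a lift $\gamma$ of $u$ at $y$ stays in $P(x)$. Hence the domain of $h$ is open, and
\[
h(p_0(y)+u)-h(p_0(y))=\int_0^1L_x(\gamma(t))u\,dt=L_x(y)u+o(\|u\|).
\]
So $h$ is differentiable, with derivative $L_x(y)$ at $p_0(y)$. In particular $h$ is continuous, and therefore so is its derivative.

(2) The bound on the radius holds because $p_0$ is $C$-Lipschitz. The part $\gamma$ of the graph over the segment $[p_0(y),p_0(z)]$ is a lift, so $\len\gamma\le C^2d(y,z)$. By \eqref{nest}, $f^n\gamma\subset B(f^nx,r)$ for all $n$. Lemma~\ref{slide}(1) then gives $\len f^n\gamma\le e^{S_na(x)}\len\gamma\le T(x)e^{\kappa n}\len\gamma$.

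(3) We have $\|p_n(f^ny)\|\le Cd_n\le C\delta(f^nx)$. Let $z_0$ be the point of $W^F_\loc(x)$ over $p_0(y)$. Apply Lemma~\ref{slide}(2) repeatedly, now with $s=\rho(f^nx)$. This gives $z_n\in P(f^nx)$ with $p_n(z_n)=p_n(f^ny)$, again satisfying \eqref{gap}. By (1) at the point $f^nx$, we have $\|q_n(z_n)\|\le\|p_n(z_n)\|\le Cd_n$. So the right side of \eqref{gap} is at most $2C^2d_n$. Since $e^{-S_nb(x)}d_n\to0$, we get $y=z_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{A}}

Take $\Lambda=\supp\mu$ and $\kappa=\chi_F^++\varepsilon$, and fix $\tau$ with $\kappa<\tau<\min\{0,\chi_E^-\}$. For large $N$ and small $c>0$, the functions $a=\varphi_N+c$ and $b=\psi_N-c$ satisfy
\[
\bar a<\kappa<\tau<\bar b .
\]
Let $R_\varepsilon$ be the set of $x\in\Lambda$ for which $S_ma(x)/m\to\bar a$ and $S_mb(x)/m\to\bar b$ as $m\to\pm\infty$. It is an invariant Borel set of regular points, and it has full measure by Birkhoff's theorem. Theorem~\ref{local} gives (1) and (2) on $R_\varepsilon$, with $A=C^2T$.

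For (3), let $x\in R_\varepsilon$ and $0<\eta<\kappa-\bar a$. There is $t$ such that $|S_ma(x)-m\bar a|\le t+\eta|m|$ for all $m\in\ZZ$. Hence, for $k\in\ZZ$ and $n\ge0$,
\[
S_na(f^kx)-\kappa n=S_{k+n}a(x)-S_ka(x)-\kappa n\le2t+2\eta|k|.
\]
So $0\le\log T(f^kx)\le2t+2\eta|k|$. As $\eta$ is arbitrarily small, (3) follows.

For (4), write $W_\theta(x)=\{y:\limsup_{n\to+\infty}\frac1n\log d(f^nx,f^ny)\le\theta\}$. For $x\in R_\varepsilon$ we claim that
\begin{equation}\label{chain}
W_\tau(x)\subset W^F(x)\subset\bigcup_{n\ge0}f^{-n}P(f^nx)\subset W_\kappa(x)\subset W_\tau(x).
\end{equation}
Let $y\in W_\tau(x)$. Since $\tau<\min\{0,\bar b\}$ and (3) holds, Theorem~\ref{local}(3) applies to $f^kx$ and $f^ky$ for large $k$. This is the first inclusion. The third follows from \eqref{nest}, and the other two are immediate.

So the sets in \eqref{chain} coincide. By \eqref{nest}, the union in the middle is increasing. Its terms are embedded $C^1$ submanifolds without boundary, all of dimension $\dim F$, so each is open in the next. Hence $W^F(x)$ is an injectively immersed $C^1$ submanifold, and it is tangent to $F$ because each $P(f^nx)$ is.

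Finally, apply \eqref{chain} with $\varepsilon/j$ in place of $\varepsilon$ and with the same $\tau$. For $x$ in the full measure set $\bigcap_{j\ge1}R_{\varepsilon/j}$, we get
\[
W^F(x)=W_\tau(x)=\bigcap_{j\ge1}W_{\chi_F^++\varepsilon/j}(x)=W_{\chi_F^+}(x).
\]
This completes the proof of Theorem~\ref{A}.\qed

\begin{remark}
The proof uses $E$ only at points of $\supp\mu$. So in Theorem~\ref{A} only $F$ has to extend to a neighborhood of the support.
\end{remark}

\section{Shadowing and closing}\label{sec:shadow}

Theorem~\ref{local} also applies to points outside the support. This allows us to prove Theorem~\ref{B} by Bowen's method of successive corrections \cite{Bo}.

\subsection{Orbits near a pseudo-orbit}

Let $\Lambda$ now be a neighborhood of $\supp\mu$. For large $N$ and small $c>0$, the function $a=\max\{\varphi_N,-\psi_N\}+c$ satisfies $\bar a<-\lambda$. Take $b=-a$ and $\kappa=-\lambda$. A point with forward orbit in $\Lambda$ is then regular as soon as $T$ is finite there.

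The inequalities \eqref{rates} also hold for $f^{-1}$, with $E$ and $F$ exchanged and with $a\circ f^{-1}$, $-a\circ f^{-1}$ in place of $a$, $b$. So Theorem~\ref{local} also gives unstable discs $W^E_\loc(x)$, controlled by $T^-(x)=\sup_{n\ge0}e^{S_na(f^{-n}x)+\lambda n}$. We use the same $C$ and $r$ for $f$ and $f^{-1}$.

Choose $\eta>0$ with $\bar a+3\eta\le-\lambda$ and $2\eta\le\lambda$, and set
\[
Q_t=\{x\in\supp\mu:\ |S_ma(x)-m\bar a|\le t+\eta|m|\text{ for all }m\in\ZZ\}.
\]
These sets are compact and increasing, their union has full measure, and $T\le e^t$ on $Q_t$. Choose $r_1>0$ such that $y\in\Lambda$ and $|a(y)-a(x)|\le\eta$ whenever $x\in\supp\mu$ and $d(x,y)<r_1$.

Consider a pseudo-orbit in $Q_t$ with all $n_k\ge t/\eta$. Write $\xi_{s_k+j}=f^jx_k$ for $0\le j<n_k$, and let $\Delta_i=\min_k|i-s_k|$.

\begin{lemma}\label{near}
\begin{enumerate}[(1)]
\item If $d(f^iz,\xi_i)<r_1$ for all $i$, then $T(f^iz)\le e^{3t+\lambda\Delta_i}$ for all $i$.
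\item Let $l<k$. If $f^iz$ is $r_1$-close to $\xi_i$ for $s_l\le i<s_k$, and to $f^{i-s_l}x_l$ for $i<s_l$, then $T^-(f^{s_k}z)\le e^t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both ends of each orbit segment lie in $Q_t$. So the sum of $a-\bar a$ over an initial or final piece with $n$ terms has absolute value at most $t+\eta n$. Over a whole segment the sum is at most $2\eta n_k$. A piece of one segment that starts at index $i$ and has $n$ terms is a difference of two initial pieces, and also of two final pieces. Its sum is therefore at most $2t+2\eta\Delta_i+\eta n$. Adding these bounds gives
\[
\sum_{j=i}^{i+n-1}a(\xi_j)\le3t+2\eta\Delta_i+(\bar a+2\eta)n .
\]
Replacing $\xi_j$ by $f^jz$ adds at most $\eta n$, which proves (1). In (2), the $n$ terms preceding $s_k$ consist of whole segments and one piece that ends at a point of $Q_t$. Hence $S_na(f^{s_k-n}z)\le t+(\bar a+3\eta)n\le t-\lambda n$.
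\end{proof}

\subsection{Proof of Theorem~\ref{B}}

Put $A_t=C^2e^{3t}$ and $\delta_t=re^{-3t}/(2C^2)$. There are $C_0\ge1$ and $\beta_0>0$ with the following property. Take a disc tangent to $E$ and a disc tangent to $F$, both of radius at least $\delta_t$, with centers $y,x\in\Lambda$ satisfying $d(x,y)\le2\beta_0$. Then they meet at a point within $C_0d(x,y)$ of both centers. Indeed, in the chart at $x$ the discs contain graphs of slope at most $1/2$ over balls of uniform size in $E(x)$ and $F(x)$, and the contraction principle applies.

Let $\widehat C=6A_tC_0$. Choose $\widehat N\ge t/\eta$ and $\widehat\beta\le\beta_0$ such that
\[
2A_tC_0e^{-\lambda\widehat N}\le1,\qquad \widehat C\widehat\beta<r_1,\qquad 2\widehat C\widehat\beta\le\delta_t .
\]

\paragraph{Step 1: existence.}
Fix $l\in\ZZ$ and put $z_l=f^{-s_l}x_l$. We construct points $z_k$, $k>l$, with
\begin{equation}\label{corr}
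\begin{aligned}
d(f^iz_k,f^iz_{k-1})&\le2A_tC_0\beta e^{-\lambda(s_k-i)}&&(i\le s_k),\\
d(f^iz_k,f^{i-s_k}x_k)&\le2A_tC_0\beta e^{-\lambda(i-s_k)}&&(i\ge s_k).
\end{aligned}
\end{equation}
The second line is trivial for $k=l$. Suppose that $z_l,\dots,z_k$ are given. Summing \eqref{corr} and using $e^{-\lambda\widehat N}\le1/2$, we get for $l\le k'\le k$ and $0\le j\le n_{k'}$
\begin{equation}\label{sum}
d(f^{s_{k'}+j}z_k,f^jx_{k'})\le2A_tC_0\beta\big(e^{-\lambda j}+2e^{-\lambda(n_{k'}-j)}\big)\le\widehat C\beta e^{-\lambda\min\{j,n_{k'}-j\}}.
\end{equation}
Likewise $d(f^iz_k,f^iz_l)\le\widehat C\beta$ for $i<s_l$. By Lemma~\ref{near}(2), the point $y=f^{s_{k+1}}z_k$ satisfies $T^-(y)\le e^t$. Moreover,
\[
d(y,x_{k+1})\le2A_tC_0\beta e^{-\lambda n_k}+\beta\le2\beta .
\]
So $W^E_\loc(y)$ meets $W^F_\loc(x_{k+1})$ at a point within $2C_0\beta$ of both centers. Call this point $f^{s_{k+1}}z_{k+1}$. Theorem~\ref{local}(2), for $f^{-1}$ and for $f$, gives \eqref{corr} for $k+1$.

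Now take $l=-k$ and let $k\to\infty$. By \eqref{sum}, any accumulation point $z$ of the resulting points $z_k$ is a $(\widehat C\beta,\lambda)$-shadowing point.

\paragraph{Step 2: uniqueness.}
Let $z'$ be another such point. By Lemma~\ref{near}(1),
\[
d(f^iz,f^iz')\le2\widehat C\beta e^{-\lambda\Delta_i}\le\delta(f^iz)\qquad(i\in\ZZ).
\]
Also $e^{-S_nb}=e^{S_na}\to0$ at each point of the orbit of $z$. So Theorem~\ref{local}(3) gives $f^{s_k}z'\in W^F_\loc(f^{s_k}z)$ for every $k$. For $k<0$, it follows that $d(z,z')\le2A_t\widehat C\beta e^{-\lambda|s_k|}$. Letting $k\to-\infty$ gives $z=z'$.

\paragraph{Step 3: closing.}
If the pseudo-orbit has period $k$, then $f^{s_k}z=z$ by uniqueness. By \eqref{gauge} and \eqref{rates}, at each point $y$ of the orbit of $z$ we have
\begin{equation}\label{hyp}
\max\big\{\|Df^n|_{F(y)}\|,\ \mathbf m(Df^n|_{E(y)})^{-1}\big\}\le CT(y)e^{-\lambda n}\qquad(n\ge0).
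\end{equation}
So the periodic point $z$ is hyperbolic.\qed

\section{Horseshoes and Lyapunov exponents}\label{sec:horse}

\subsection{Proof of Theorem~\ref{C}}

We follow Katok's construction, and use his entropy formula \cite[Theorem 1.1]{Ka}. Let $N(n,\alpha,\theta)$ be the least number of $\alpha$-balls for the metric $\max_{0\le i<n}d(f^ix,f^iy)$ that cover a set of measure at least $\theta\in(0,1)$. The formula states that
\[
h:=h_\mu(f)=\lim_{\alpha\to0}\liminf_{n\to\infty}\tfrac1n\log N(n,\alpha,\theta).
\]

\paragraph{Step 1: coding.}
Fix $t$ with $\theta:=\mu(Q_t)/2>0$, and let $\zeta>0$ be small. Choose $\alpha<\zeta$ for which the lower limit above exceeds $h-\zeta$. Choose $\beta<\widehat\beta$ with $2\widehat C\beta<\alpha$, and partition $Q_t$ into finitely many Borel pieces of diameter less than $\beta$. By Birkhoff's theorem, for all large $n$ there is a subset of $Q_t$, of measure at least $\theta$, whose points $x$ have these properties:
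\begin{itemize}
\item $f^mx$ lies in the same piece as $x$ for some $m\in[n,(1+\zeta)n]$;
\item $\{x,\dots,f^{n-1}x\}$ is $\zeta$-dense in $\supp\mu$;
\item $D(\frac1m\sum_{i<m}\delta_{f^ix},\mu)<\zeta$ for all $m\ge n$.
\end{itemize}
A maximal $(n,\alpha)$-separated set in this subset has at least $e^{(h-\zeta)n}$ points. For large $n$, the pigeonhole principle gives a nonempty part $Y$ of it with $\#Y\ge e^{(h-2\zeta)n}$, contained in one piece and with a common return time $m\ge\widehat N$.

For $\omega\in Y^\ZZ$, let $\pi(\omega)$ be the point that shadows $\{(\omega_k,m)\}$. By uniqueness, $\pi\circ\sigma=f^m\circ\pi$, where $\sigma$ is the shift. Also by uniqueness, $\pi$ has closed graph, so it is continuous. It is injective because $2\widehat C\beta<\alpha$.

The set $H=\bigcup_if^i\pi(Y^\ZZ)$ is compact and invariant. It is hyperbolic, by Lemma~\ref{near}(1) and \eqref{hyp}. Each orbit in $H$ follows, within distance $\zeta$, a succession of segments of length $m$ that start in $Y$. The $g_j$ are uniformly continuous and the balls of $D$ are convex. Hence, if $\zeta$ is small enough, every nonempty compact invariant subset of $H$ is $\varepsilon$-close to $\mu$. A constant sequence gives the required periodic orbit.

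\paragraph{Step 2: disjoint iterates.}
Assume $h>0$. The sets $f^i\pi(Y^\ZZ)$, $0\le i<m$, may overlap. We remove the overlaps by inserting markers (compare \cite[\S8]{ACW}).

Fix $y_0\in Y$, and let $O$ be the $f$-orbit of $\pi(y_0^\infty)$. The points of $O\cap\pi(Y^\ZZ)$ are fixed by $f^m$, so they are coded by at most $m$ constant sequences. Delete the corresponding symbols from $Y$, and delete further symbols if necessary. For small $\zeta$ and large $n$, this leaves a set $Y'$ with
\[
\#Y'\ge2,\qquad \big|\tfrac1m\log\#Y'-h\big|<\varepsilon,
\]
such that $H'=\bigcup_if^i\pi((Y')^\ZZ)$ is disjoint from $O$. Fix $y_1\in Y'$. Let $\omega^*_k=y_0$ for $k<0$ and $\omega^*_k=y_1$ for $k\ge0$. The point $z^*=\pi(\omega^*)$ tends to $O$ in the past and to $H'$ in the future, so it is not periodic.

Put $J=L^2+2L$. Let $X_L$ consist of the two-sided concatenations of words $y_1^L\,w\,y_0^L$, $w\in(Y')^{L^2}$, with one word starting at index $0$. We claim that for large $L$
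\[
f^i\pi(X_L)\cap\pi(X_L)=\emptyset\qquad\text{whenever } i\not\equiv0\pmod{mJ}.
\]
Otherwise, for infinitely many $L$ there are $|k|\le J/2$ and $0\le j<m$ with $km+j\ne0$, and $\omega^L\in\sigma^kX_L$, such that $f^j\pi(\omega^L)\in\pi(X_L)$. Pass to a subsequence along which $j$ is constant, $\omega^L\to\omega$, and either $k$ is constant or $|k|\to\infty$. Since $X_L$ shrinks to $\omega^*$, we have $f^j\pi(\omega)=z^*$.

If $k$ is constant, then $\omega=\sigma^k\omega^*$ and $z^*$ is periodic, which is false. If $|k|\to\infty$, then in $\omega$ the symbol $y_0$ is never followed by a symbol of $Y'$. So either $\omega\in(Y')^\ZZ$, or $\omega$ ends with $y_0^\infty$. In the first case $z^*\in H'$, and in the second $z^*$ tends to $O$ in the future. Both contradict $O\cap H'=\emptyset$, which proves the claim.

Thus $K=\bigcup_if^i\pi(X_L)\subset H$ is a horseshoe. Its entropy is $\frac{L^2}{mJ}\log\#Y'$, which is within $\varepsilon$ of $h$ for large $L$.\qed

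\subsection{Proof of Theorem~\ref{D}}

Choose $N$ such that $\varphi=\frac1N\log\|Df^N|_G\|$ satisfies $\bar\varphi<\chi_G^++\varepsilon/2$. If $\varepsilon'$ is small, then $K\subset\Lambda$, and $\int\varphi\,d\nu<\chi_G^++\varepsilon/2$ for every invariant probability $\nu$ on $K$. Limits of averages along long orbit segments in $K$ are invariant, so
\[
\limsup_{m\to\infty}\ \max_K\tfrac1mS_m\varphi\le\chi_G^++\varepsilon/2 .
\]
By \eqref{gauge}, $\|Df^mu\|\le Ce^{S_m\varphi(x)}\|u\|$ for $x\in K$ and $u\in G(x)$. This gives the upper bound for large $m$. The lower bound follows in the same way from the function $\frac1N\log\mathbf m(Df^N|_G)$.\qed

\begin{thebibliography}{99}
\bibitem{ABC} F. Abdenur, C. Bonatti and S. Crovisier, Nonuniform hyperbolicity for $C^1$-generic diffeomorphisms, \emph{Israel J. Math.} 183 (2011).
\bibitem{Ar} V. Araujo et al., Long (un)stable manifolds with positive mass for hyperbolic measures admitting a continuous invariant splitting for $C^1$ diffeomorphisms, arXiv:2612.44875.
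\bibitem{AB} A. Avila and J. Bochi, Nonuniform hyperbolicity, global dominated splittings and generic properties of volume-preserving diffeomorphisms, \emph{Trans. Amer. Math. Soc.} 364 (2012).
\bibitem{ACW} A. Avila, S. Crovisier and A. Wilkinson, $C^1$ density of stable ergodicity, arXiv:1709.04983.
\bibitem{BLT} X. Bai, W. Lin and X. Tian, Pesin's entropy formula on attractors with continuous invariant splittings, arXiv:2610.32820.
\bibitem{BCS} C. Bonatti, S. Crovisier and K. Shinohara, The $C^{1+\alpha}$ hypothesis in Pesin theory revisited, \emph{J. Mod. Dyn.} 7 (2013).
\bibitem{Bo} R. Bowen, \emph{Equilibrium states and the ergodic theory of Anosov diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.
\bibitem{Br} M. Brin, On dynamical coherence, \emph{Ergodic Theory Dynam. Systems} 23 (2003).
\bibitem{BW} K. Burns and A. Wilkinson, Dynamical coherence and center bunching, \emph{Discrete Contin. Dyn. Syst.} 22 (2008).
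\bibitem{CMZ1} Y. Cao, Z. Mi and R. Zou, $C^1$ Pesin (un)stable manifolds without domination, arXiv:2402.11263.
\bibitem{CMZ2} Y. Cao, Z. Mi and R. Zou, Stable manifolds, horseshoes and Lyapunov exponents for $C^1$ diffeomorphisms without domination, arXiv:2512.01269.
\bibitem{Go} N. Gourmelon, Adapted metrics for dominated splittings, \emph{Ergodic Theory Dynam. Systems} 27 (2007).
\bibitem{HL} M. Holland and S. Luzzatto, Stable manifolds under very weak hyperbolicity conditions, arXiv:math/0502236.
\bibitem{Ka} A. Katok, Lyapunov exponents, entropy and periodic orbits for diffeomorphisms, \emph{Publ. Math. IH\'ES} 51 (1980).
\bibitem{KM} A. Katok and L. Mendoza, Dynamical systems with nonuniformly hyperbolic behavior, supplement to A. Katok and B. Hasselblatt, \emph{Introduction to the modern theory of dynamical systems}, Cambridge Univ. Press, 1995.
\bibitem{LTW} S. Luzzatto, S. T\"ureli and K. War, Integrability of continuous bundles, arXiv:1606.00343.
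\bibitem{MCY} Z. Mi, Y. Cao and D. Yang, SRB measures for diffeomorphisms with continuous invariant splittings, arXiv:1508.02747.
\bibitem{Pe} Ya. Pesin, Families of invariant manifolds corresponding to nonzero characteristic exponents, \emph{Math. USSR Izv.} 10 (1976).
\bibitem{Pu} C. Pugh, The $C^{1+\alpha}$ hypothesis in Pesin theory, \emph{Publ. Math. IH\'ES} 59 (1984).
\end{thebibliography}
\end{document}
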